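\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Directed last passage percolation with rough weights:\\ the continuum limit and its sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a continuum limit for planar directed last passage percolation whose macroscopic mean is bounded, measurable, and has one-sided limits along almost every antidiagonal. This covers all bounded means of bounded variation. The weights may come from any stochastically increasing family with slightly more than two moments. The limit can be discontinuous, and we show that it is the unique solution of a Hamilton-Jacobi equation in a refined viscosity sense. We also find the exact regularity threshold in every dimension $d$: with cell-averaged means, the limit exists for all bounded means in $W^{s,p}$ if $sp\ge d-1$, and can fail to exist if $sp<d-1$. In the plane, bounded variation cannot be replaced by any weaker $L^1$ modulus of continuity.
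\end{abstract}

\section{Introduction}

In directed last passage percolation (DLPP), the sites of $\N_0^d$, where $\N_0=\{0,1,2,\dots\}$, carry independent nonnegative weights $X(z)$. The last passage time from $z$ to $z'$ is
\begin{equation}\label{eq:L}
L(z,z')=\max_{\pi}\sum_{y\in\pi\setminus\{z\}}X(y),
\end{equation}
where $\pi$ runs over the paths from $z$ to $z'$ with steps $e_1,\dots,e_d$. For i.i.d.\ weights, $N^{-1}L(0,\lfloor Nx\rfloor)$ converges to a deterministic time constant. If $d=2$ and the weights are exponential or geometric with mean $m$ and variance $\sigma^2$, this constant is~\cite{rost,johansson}
\begin{equation}\label{eq:rost}
m(x_1+x_2)+2\sigma\sqrt{x_1x_2}.
\end{equation}

We consider weights whose mean near the site $Nx$ is given by a macroscopic function $\mu(x)$. For exponential weights and continuous $\mu$, Rolla and Teixeira~\cite{rolla} expressed the limit through a variational problem; see also Rezakhanlou~\cite{reza} for related growth models. Georgiou, Kumar and Sepp\"al\"ainen~\cite{gks} allowed jumps along lines parallel to the diagonal. Calder~\cite{calder} treated exponential and geometric weights, and identified the limit as the unique monotone viscosity solution of
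\begin{equation}\label{eq:calder}
(U_{x_1}-\mu)_+(U_{x_2}-\mu)_+=\sigma^2 .
\end{equation}
In his theorem $\mu$ vanishes below one decreasing curve, and is otherwise Lipschitz between locally finitely many disjoint, strictly increasing curves, with jumps of locally constant sign. Ciech and Georgiou~\cite{cg} obtained a variational limit for exponential weights when $\mu$ is only continuous between the curves. Their curves may meet and may be segments, but they are still locally finite, the increasing ones are $C^1$, and a sign condition is retained. Recently Butt, Georgiou and Scalas~\cite{bgs} derived the corresponding hydrodynamic limit for the totally asymmetric simple exclusion process, in the absence of horizontal and vertical segments. They proved uniqueness for the limiting equation when the jump rate depends only on the position of the particle.

Calder conjectured~\cite[Section 6]{calder} that his theorem holds for a much larger class of $\mu$, including cases where $U$ is discontinuous, and he singled out uniqueness as the main difficulty. He also raised the question of higher dimensions. We prove such an extension, with no curves in the hypotheses, and we determine how rough $\mu$ can be.

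\subsection{Main result}

Let $Q=[0,\infty)^d$, $\R^d_+=(0,\infty)^d$, $\one=(1,\dots,1)$ and $|x|=\sum|x_i|$. We write $x\leqq y$ if $x_i\le y_i$ for all $i$, and $x<y$ if $x_i<y_i$ for all $i$. \emph{Monotone} means non-decreasing for $\leqq$. We regard $x_1+\dots+x_d$ as time, and write $\Sigma_t$ for its level sets. A subset of $Q$ is \emph{negligible} if it misses $\Sigma_t$ for almost every $t$. Every set of zero length is negligible.

Let $Y$ and $Y(z)$, $z\in\N_0^d$, be independent and uniform on $(0,1)$. Given means $m_N(z)$, the weights are $X_N(z)=F(m_N(z),Y(z))$, and $L_N$ is their last passage time. We always assume:
\begin{itemize}
\item[(W)] $F:[0,\infty)\times(0,1)\to[0,\infty)$ is Borel and non-decreasing in its first variable, and for every $m$ we have $\E F(m,Y)=m$ and $\int_0^\infty\P(F(m,Y)>s)^{1/d}\,ds<\infty$.
\end{itemize}
Exponential weights correspond to $F=-m\log y$, and geometric weights to $F=\lfloor-\log y/\log(1+1/m)\rfloor$. Let $g(m,\cdot)$ be the time constant of the i.i.d.\ weights $F(m,Y(z))$, and set
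\[
H(m,p)=\min_{q\in\Delta}\{p\cdot q-g(m,q)\},\qquad \Delta=\{q\in Q:|q|=1\}.
\]

Throughout, $\mu:Q\to[0,\infty)$ is bounded and Borel. We extend it by zero to $\R^d$, and write $\mu^*$ for its upper semicontinuous envelope. For $z\geqq\one$ we consider two choices of the means, \emph{cell averages} and \emph{point values}:
\[
m_N(z)=\int_{[0,1]^d}\mu\Big(\frac{z-\xi}{N}\Big)\,d\xi\qquad\text{or}\qquad m_N(z)=\mu(z/N).
\]
Point values only see $\mu$ on a countable set, so for rough $\mu$ the first choice is the natural one.

Now let $d=2$. Put $\nu_1=(1,-1)$, $\nu_2=(-1,1)$, and
\[
\mu_i(x)=\limsup_{n\to\infty}\,n\int_0^{1/n}\mu(x+r\nu_i)\,dr,\qquad \mu^+=\max(\mu_1,\mu_2).
\]
Our hypotheses are as follows.
\begin{itemize}
\item[(A1)] For almost every $t$, the restriction of $\mu$ to the line $\Sigma_t$ agrees almost everywhere with a function that has one-sided limits at every point.
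\item[(A2)] The means on $\partial Q$ are uniformly bounded, and there is a bounded Borel source $\mu_s\geq0$ such that for $x\in\partial Q$
\[
\frac1N\sum_{z\leqq Nx}m_N(z)\longrightarrow\phi(x):=|x|\int_0^1(\mu^++\mu_s)(tx)\,dt .
\]
\end{itemize}
Under (A1), on almost every antidiagonal, $\mu_i$ is the essential limit of $\mu$ from the side where $x_i$ is larger. A line $\{x_i=c\}$, $c>0$, is called a \emph{wall} if $\mu_1\ne\mu_2$ on a subset of it of positive length. For point values only, we also need:
\begin{itemize}
\item[(A3)] $\mu$ is continuous almost everywhere, $\mu^*=\mu^+$ outside a negligible set, and $\mu^+=\mu_i$ almost everywhere on each wall $\{x_i=c\}$.
\end{itemize}

The limiting problem is
\[
\text{(P)}\qquad H(\mu,DU)=0\ \text{ on }\R^2_+,\qquad U=\phi\ \text{ on }\partial Q .
\]
For exponential or geometric weights, \eqref{eq:rost} shows that $H(m,p)$ is the least eigenvalue of $\left(\begin{smallmatrix}p_1-m&-\sigma\\-\sigma&p_2-m\end{smallmatrix}\right)$. So for monotone functions (P) is the equation \eqref{eq:calder}. Below, $D^+u$ is the usual superdifferential. If $v$ is monotone, $Dv$ is a nonnegative vector measure, and $\nabla v$ denotes the density of its absolutely continuous part.

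\begin{definition}\label{def}
A \emph{supersolution} of (P) is a monotone upper semicontinuous $v:Q\to\R$ with $v\ge\phi$ on $\partial Q$ and $H(\mu,\nabla v)\ge0$ almost everywhere.

A \emph{subsolution} is a locally bounded upper semicontinuous $u:Q\to\R$ with $u\le\phi$ on $\partial Q$, such that the following hold for $x\in\R^2_+$ and all $p\in D^+u(x)$:
\begin{itemize}
\item[(S1)] $H(\mu^*(x),p)\le0$ for every $x$;
\item[(S2)] $H(\mu^+(x),p)\le0$ for $x$ outside a negligible set;
\item[(S3)] on each line $\{x_i=c\}$, $H(\mu_i(x),p)\le0$ for almost every $x$ at which $u$ is discontinuous.
\end{itemize}
A \emph{solution} is a function that is both a subsolution and a supersolution.
\end{definition}

Every solution is a viscosity solution in the envelope sense of Ishii~\cite{ishii}, which is the sense used in~\cite{calder}. Indeed, (S1) is Ishii's subsolution condition. His supersolution condition for the lower envelope of $v$ follows by mollification, because $H$ is concave in $p$.

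\begin{theorem}\label{thm:main}
Let $d=2$ and assume (W), (A1) and (A2). Then (P) has exactly one solution $U$. It is given by the variational formula \eqref{eq:U}, and it is continuous off the walls, of which there are at most countably many.

Suppose that the means are cell averages, or that they are point values and (A3) holds. Then with probability one
\[
\frac1N L_N(0,\lfloor N\cdot\rfloor)\longrightarrow U
\]
uniformly on compact sets of continuity points of $U$. If there are no walls, the convergence is locally uniform on $[0,\infty)^2$.
\end{theorem}

Hypothesis (A1) imposes no relation between different antidiagonals. By slicing, it holds whenever $\mu$ has bounded variation on bounded sets. In particular the discontinuities of $\mu$ may be dense.

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1]{calder}. We read the hypotheses there as in Section 3 of that paper: on a discontinuity curve, $\mu$ equals the larger of its two limits. (Larger values would admit the slow bond problem~\cite{bss}.) Monotone curves are rectifiable. So almost every antidiagonal meets them in finitely many points, and crosses them transversally at each. This gives (A1), and $\mu^*=\mu^+$ outside a negligible set. The curves are strictly monotone, so there are no walls and (A3) holds. Hypothesis (A2) is the convergence of Riemann sums. Finally, under (A3) a continuous monotone viscosity solution of \eqref{eq:calder} with boundary values $\phi$ satisfies Definition~\ref{def}. Indeed, (S1) then implies (S2) and (S3), and monotone functions are differentiable almost everywhere.
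\end{remark}

\begin{remark}\label{rem:checker}
Ishii's conditions alone do not determine $U$. Take exponential weights, $\mu_s=0$, and let $\mu$ be the indicator of $([0,2]\times[1,\infty))\cup([2,\infty)\times[0,1])$. Formula \eqref{eq:U} gives $U\ge x_1$ on the first rectangle, and
\[
U(x_1,1)=\max\big\{2,(1+\sqrt{x_1-2})^2\big\}\quad\text{for }x_1\ge2 .
\]
The function $\max(U,x_1 1_{\{x_2\ge1\}})$ is a supersolution, equals $\phi$ on $\partial Q$, and satisfies (S1) and (S2). It exceeds $U$ on an open set adjacent to $(2.1,1)$. This example also shows that point values need a condition on the walls, since they give every site of the $N$th row mean one.
\end{remark}

\subsection{Higher dimensions and sharpness}

In the next two theorems the means on $\partial Q$ are zero. Supersolutions are defined in dimension $d$ as in Definition~\ref{def}, with $\phi=0$. A \emph{coordinate plane} is a translate of the span of a nonempty subset of $\{e_1,\dots,e_d\}$; this includes $\R^d$ itself.

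\begin{theorem}\label{thm:high}
Let $d\ge2$ and assume (W). For $z\geqq\one$ let $m_N(z)$ be the average of $\mu$ over $N^{-1}(z-\one+[0,R_N]^d)$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $R_N=1$, and $\mu\in W^{s,p}((0,T)^d)$ for all $T$, where $0<s\le1\le p<\infty$ and $sp\ge d-1$.
\item[(b)] $R_N=1$, and for each coordinate plane $\Lambda$ and all $x\in\Lambda\cap Q$ outside a negligible set, there is an open cone $\mathcal K$ containing a vector parallel to $\Lambda$ such that $\mu(x+y)\to\mu^*(x)$ as $y\to0$ with $y\in\mathcal K$ and $x+y\in\R^d_+$.
\item[(c)] $R_N\to\infty$, $R_N=o(N)$, and $F(m,y)=mF(1,y)$.
\end{itemize}
Then there is a least supersolution $U$, and with probability one $N^{-1}L_N(0,\lfloor N\cdot\rfloor)\to U$ uniformly on compact sets of continuity points of $U$ in $\R^d_+$.
\end{theorem}

Case (b) covers a piecewise continuous $\mu$ that jumps across a $C^1$ hypersurface, provided each coordinate plane is tangent to it only on a negligible set. A sphere is an example. Case (c) includes exponential weights and places no regularity assumption on $\mu$.

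One would like the limit to exist for cell averages of every bounded measurable $\mu$. This is false.

\begin{theorem}\label{thm:counter}
Let $d\ge2$, assume (W), and suppose $F(1,Y)$ is unbounded, as it is for exponential and geometric weights. Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing with $\omega(r)/r\to\infty$ as $r\to0$. Then there is a compactly supported $\mu:Q\to[0,2]$, smooth off the segment from $0$ to $\one$, such that:
\begin{itemize}
\item[(i)] $\mu\in W^{s,p}$ whenever $0<s\le1\le p$ and $sp<d-1$;
\item[(ii)] $\|\mu(\cdot+y)-\mu\|_{L^{d-1}}\le\omega(|y|)$ for all $y\neq0$;
\item[(iii)] for cell averages, with probability one, $N^{-1}L_N(0,\lfloor Nx\rfloor)$ has no limit for any $x\geqq2\cdot\one$.
\end{itemize}
\end{theorem}

With $\omega(r)=Cr$, the bound in (ii) characterizes $BV$ if $d=2$ and $W^{1,d-1}$ if $d\ge3$. In these spaces the limit exists by Theorems~\ref{thm:main} and~\ref{thm:high}. So both the Sobolev range and the modulus are optimal. The planar example vanishes above the diagonal, and so it violates (A1) through at most one missing one-sided limit on each antidiagonal.

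Several of our tools have earlier sources. Almost everywhere inequalities were used for measurable Hamiltonians by Camilli and Siconolfi~\cite{cs}. Shifting towards the favourable side of a discontinuity appears in~\cite{de,calder}. Correcting a subsolution by a function of time goes back to~\cite{ishii,lp}. Bressan, Guerra and Shen~\cite{bress} used a condition related to (A1), with Lipschitz jump curves, for conservation laws. The method of Lemma~\ref{lem:conc} is that of Martin~\cite{martin}.

Section~\ref{sec:var} introduces the variational problem, and Section~\ref{sec:comp} proves a comparison principle. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:high} and~\ref{thm:counter} in Section~\ref{sec:high}.

\section{Variational problem}\label{sec:var}

\subsection{The time constant}

We use the following results of Martin~\cite[Proposition 2.1, Theorem 2.3, Lemma 3.5]{martin}. Let the weights be i.i.d.\ copies of $Z\ge0$, with $\|Z\|_*:=\int_0^\infty\P(Z>s)^{1/d}ds<\infty$. Then $n^{-1}L(0,\lfloor nq\rfloor)$ converges in $L^1$ to a continuous, concave, $1$-homogeneous function $g$ on $Q$. Moreover, for some $c=c(d)$,
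\begin{equation}\label{eq:martin}
\E L(0,z)\le g(z)\le c\|Z\|_*|z|,\qquad \limsup_{n\to\infty}\frac1n\max_{|z|\le n}L(0,z)\le c\|Z\|_*\quad\text{a.s.}
\end{equation}

Let $M$ bound $\mu$ and all the means, and put $C_0=\max_\Delta g(M,\cdot)$. Clearly $g(0,\cdot)=0$ and $g(m,e_i)=m$. By (W),
\begin{equation}\label{eq:L1}
\E|F(m',Y)-F(m,Y)|=|m'-m| .
\end{equation}
Apply \eqref{eq:martin} to $Z=F(m',Y)-F(m,Y)$ and use Markov's inequality. For $m\le m'\le M+1$ this gives
\begin{equation}\label{eq:kappa}
0\le g(m',q)-g(m,q)\le\kappa(m'-m)|q|,
\end{equation}
where $\kappa(r)=c\int_0^\infty\min\{r/s,\P(F(M+1,Y)>s)\}^{1/d}ds$ tends to $0$ as $r\to0$. Hence $H$ is continuous, non-increasing in $m$, and monotone in $p$. We also set $\eps_\ell=c\|(F(M,Y)-\ell)_+\|_*$, which tends to $0$ as $\ell\to\infty$.

By a \emph{curve} we mean a monotone map $\gamma:[a,b]\to Q$ with $|\gamma(t)|=t$, where $a\leq b$. It is Lipschitz, and $\gamma'\in\Delta$ almost everywhere.

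\begin{lemma}\label{lem:shift}
In any dimension, let $v$ be a supersolution and $\gamma:[a,b]\to Q$ a curve. For almost every $y$ with $\gamma(a)+y\in\R^d_+$,
\begin{equation}\label{eq:shift}
v(\gamma(b)+y)-v(\gamma(a)+y)\ge\int_a^b g(\mu(\gamma+y),\gamma')\,dt .
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho\ge0$ be smooth and compactly supported in this set of $y$. The Lipschitz function $t\mapsto\int v(\gamma(t)+y)\rho(y)\,dy$ has derivative
\[
\int\rho(x-\gamma(t))\,\gamma'(t)\cdot Dv(dx)\ge\int\rho(y)\,g(\mu(\gamma(t)+y),\gamma'(t))\,dy
\]
for almost every $t$. Integrate in $t$, and use that $\rho$ is arbitrary.
\end{proof}

\subsection{The value function}

From here to the end of Section~\ref{sec:comp}, $d=2$ and (A1), (A2) hold.

\begin{lemma}\label{lem:walls}
There are at most countably many walls.
\end{lemma}
\begin{proof}
Otherwise there are $\eps,T>0$ and a sequence of distinct parallel walls, on each of which $|\mu_1-\mu_2|>\eps$ for a set of times in $[0,T]$ of measure at least $\eps$. The times lying in infinitely many of these sets have measure at least $\eps$. At such a time $\mu$ has infinitely many jumps larger than $\eps$ on the segment $\Sigma_t\cap Q$. This contradicts (A1).
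\end{proof}

A \emph{flat} of a curve $\gamma$ is a maximal nondegenerate interval $[\alpha,\beta]$ on which one coordinate $\gamma_i$ is constant. Distinct flats have disjoint interiors. A \emph{rate} for $\gamma$ is a function $\lambda$ obtained by choosing a \emph{switching time} $\theta\in[\alpha,\beta]$ in each flat and setting
\[
\lambda=\begin{cases}
g(\mu^+(\gamma),\gamma')&\text{outside the flats},\\
\mu_{3-i}(\gamma)&\text{on }(\alpha,\theta),\\
\mu_i(\gamma)&\text{on }(\theta,\beta).
\end{cases}
\]
This reflects the fact that a directed path can cross a horizontal or vertical line only once. Every rate satisfies $\lambda\le g(\mu^+(\gamma),\gamma')$ almost everywhere. We write $\lambda^\gamma$ for the rate with $\theta=\alpha$ in every flat. Define
\begin{equation}\label{eq:U}
U(x)=\sup\Big\{\phi(\gamma(a))+\int_a^b\lambda\,dt\ :\ \gamma(a)\in\partial Q,\ \gamma(b)=x,\ \lambda\text{ a rate for }\gamma\Big\}.
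\end{equation}
Since $\mu_s\ge0$, we have $U=\phi$ on $\partial Q$.

For monotone $v$ and $x\in\R^d_+$ put $v(x-)=\sup\{v(y):y\in Q,\ y<x\}$. This equals $\liminf_{y\to x}v(y)$.

\begin{proposition}\label{prop:dom}
Let $v$ be a supersolution, let $\gamma:[a,b]\to Q$ be a curve, and let $x=\gamma(b)$.
\begin{itemize}
\item[(i)] $v(\gamma(a))+\int_a^b\lambda^\gamma\,dt\le v(x)$.
\item[(ii)] If $\gamma(a)\in\partial Q$ and $\lambda$ is any rate, then $\phi(\gamma(a))+\int_a^b\lambda\,dt\le v(x)$. For $x\in\R^2_+$, the right side may be replaced by $v(x-)$ unless $b$ ends a flat with $\theta<b$.
\end{itemize}
In particular $U\le v$.
\end{proposition}
\begin{proof}
Fix a rate $\lambda$. On a flat contained in $\partial Q$ we have $\mu_{3-i}(\gamma)=0$, so we may assume $\theta=\alpha$ there. Discard the endpoints and switching times of the flats, which form a countable set. For the remaining $t\in(a,b)$, set $V(t)=v(\gamma(t)-)$ if $t$ lies in an initial part $(\alpha,\theta)$ of a flat, and $V(t)=v(\gamma(t))$ otherwise. If $t<\alpha<t'<\theta$, then $\gamma(t)<\gamma(t')$ by maximality of the flat. It follows that $V$ is non-decreasing. We claim that
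\begin{equation}\label{eq:Vprime}
V'\ge\lambda\quad\text{almost everywhere.}
\end{equation}

Apply \eqref{eq:shift} on a subinterval $[s,s']$, and average over
\begin{equation}\label{eq:shifts}
y=r\nu_j+r'\one,\qquad\delta<r<2\delta,\quad|r'|<\delta'<\delta .
\end{equation}
These shifts have $y_j>0>y_{3-j}$. In each use below, the shifted curve lies in $\R^2_+$ for small $\delta$. Send $\delta'\to0$ and then $\delta\to0$. The averaged right side of \eqref{eq:shift} tends to $\int_s^{s'}g(\mu_j(\gamma),\gamma')\,dt$. For the first limit we use that $(t,r)\mapsto\gamma(t)+r\nu_j$ preserves measure and that translation is continuous in $L^1$. For the second we use (A1) and bounded convergence.

Consider a flat on which $\gamma_i$ is constant. If $\theta<s_0<s<s'<\beta$, take $j=i$. Then $\gamma(s)+y\geqq\gamma(s_0)$ for small $\delta$, and upper semicontinuity gives $V(s')-V(s_0)\ge\int_s^{s'}\lambda\,dt$. If $\alpha<s<s'<s_1<\theta$, take $j=3-i$. Then $\gamma(s')+y<\gamma(s_1)$ for small $\delta$, so $V(s_1)-V(s)\ge\int_s^{s'}\lambda\,dt$. This proves \eqref{eq:Vprime} on the flats.

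Let $S$ be the set of times in $(a,b)$ that lie in no flat. For $t<t'$ in $S$ we have $\gamma(a)<\gamma(t)<\gamma(t')$. So the open intervals $(v(\gamma(t)-),v(\gamma(t)))$, $t\in S$, are disjoint. Hence $v$ is continuous at $\gamma(t)$ for all but countably many $t\in S$. For two such times $s<s'$, the shifts \eqref{eq:shifts} give
\[
V(s')-V(s)\ge\int_s^{s'}g(\mu_j(\gamma),\gamma')\,dt\qquad\text{for both }j=1,2 .
\]
Almost every point of $S$ is a density point of $S$, a point of differentiability of $V$, and a Lebesgue point of both integrands. This proves \eqref{eq:Vprime} on $S$.

Consequently $\int_a^b\lambda\,dt\le V(b-)-V(a+)$, and $V(b-)\le v(x)$. For $\lambda=\lambda^\gamma$ we have $V\ge v(\gamma(a))$, which gives (i).

Suppose $\gamma(a)\in\partial Q$. Every $y\in\R^2_+$ with $y\geqq\gamma(a)$ satisfies $y>(1-\eta)\gamma(a)$ for $0<\eta<1$. As $\phi$ is continuous, $v(y-)\ge\phi(\gamma(a))$. So $V\ge\phi(\gamma(a))$, which gives the first part of (ii). Finally, if $b$ ends no flat then $\gamma(t)<x$ for $t<b$, and if it ends a flat with $\theta=b$ then $V(t)=v(\gamma(t)-)$ near $b$. In both cases $V(b-)\le v(x-)$.
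\end{proof}

\section{Comparison principle}\label{sec:comp}

We need a correction that acts on a small open set of times and is differentiable at \emph{every} point.

\begin{lemma}\label{lem:zah}
Let $K\subset[0,T]$ be compact, with $[0,T]\setminus K$ of measure less than $\delta$. There is an everywhere differentiable $\psi:\R\to\R$ with $\psi(0)=0$, $\psi(T)<\delta$, $\psi'\ge0$, and $\psi'=1$ off $K$.
\end{lemma}
\begin{proof}
Choose an $F_\sigma$ set $E\subset K$ that has full measure in $K$ and consists of density points of $K$. Every point of $E$ is a density point of $E$. For such a set, Zahorski's lemma (\cite{zahorski}; see also \cite[Chapter 2]{bruckner}) gives an approximately continuous $h$ with $0<h\le1$ on $E$ and $h=0$ off $E$. A bounded approximately continuous function is everywhere the derivative of its integral. So $\psi(t)=\int_0^t(1-nh)_+$ works for large $n$.
\end{proof}

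\begin{theorem}\label{thm:comp}
Assume (A1). If $u$ is a subsolution and $v$ is a supersolution of (P), then $u\le v$ on $Q$.
\end{theorem}
\begin{proof}
Fix $T>0$ and $0<\eps<1$. The proof has three steps.

\medskip
1. \emph{An upper semicontinuous coefficient.} Let $t>0$ be a time at which the property in (A1) holds, and parametrize $\Sigma_t\cap Q$ by $x_1\in[0,t]$. Set $s_0=0$. Given $s_{j-1}<t$, let $s_j$ be the largest $s\le t$ such that the essential oscillation of $\mu$ on $(s_{j-1},s)$ is at most $\eps$. Since right limits exist, $s_j>s_{j-1}$. Since left limits exist, $s_n=t$ for some finite $n=n(t)$. This cuts $\Sigma_t\cap Q$ into closed pieces $I_j(t)$. Let $c_j(t)$ be the essential supremum of $\mu$ on $I_j(t)$. All these quantities are measurable in $t$, because essential suprema over open intervals are determined by rational subintervals.

For each $t$, the endpoints of the pieces lie on finitely many walls. By Lemma~\ref{lem:walls} there is a finite set $\mathcal L$ of walls such that, for $t\in[0,2T]$ outside a set of measure less than $\eps$, no endpoint lies on any other wall. The lines in $\mathcal L$ cut $[0,T)^2$ into finitely many rectangles $P=[a_1,b_1)\times[a_2,b_2)$.

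By Lusin's theorem there is a compact $K\subset[0,2T]$, with complement of measure less than $2\eps$, that has the following properties.
\begin{itemize}
\item $K$ avoids the exceptional times above, the times of the corners of the rectangles, and the exceptional times in (S2) and, for lines in $\mathcal L$, in (S3).
\item On $K$, the functions $n$, $s_j$ and $c_j$ are continuous. So is the indicator that the $j$th endpoint lies on $\Lambda$, for each $j$ and each $\Lambda\in\mathcal L$.
\end{itemize}

Fix a rectangle $P$. For $x\in P$ with $t=|x|\in K$, let $f(x)$ be the largest $c_j(t)$ among the pieces $I_j(t)$ that contain $x$ and meet the interior of $P$. If $|x|\notin K$, set $f(x)=0$.

We check that $f$ is upper semicontinuous on $P$. Let $x^k\to x$ in $P$ with $|x^k|\in K$, and let $f(x^k)$ be attained by a fixed index $j$. Then $x\in I_j(|x|)$. If this piece missed the interior of $P$, it would have an endpoint on a line of $\mathcal L$ bounding $P$, and would lie on the other side of that line. The same would hold at nearby times in $K$, contrary to the choice of $j$. So $f(x)\ge c_j(|x|)=\lim f(x^k)$.

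At times in $K$ we have
\begin{equation}\label{eq:f}
\mu^+\le f\le\mu^++\eps\ \text{ in the interior of }P,\qquad \mu_i\le f\le\mu_i+\eps\ \text{ on }\{x_i=a_i\}.
\end{equation}
We claim that along every curve $\gamma$ in $P$,
\begin{equation}\label{eq:fcurve}
g(f(\gamma),\gamma')\le\lambda^\gamma+\kappa(\eps)\quad\text{almost everywhere.}
\end{equation}
This is trivial at times outside $K$. At times in $K$, it follows from \eqref{eq:f} and \eqref{eq:kappa} outside the flats, on flats along an edge of $P$, and on flats along a line that is not a wall. Any other flat lies on a wall outside $\mathcal L$. There $\gamma(t)$ is interior to a piece, so $f\le\min(\mu_1,\mu_2)+\eps$, and \eqref{eq:fcurve} holds again.

\medskip
2. \emph{Removing the exceptional times.} Take $\psi$ from Lemma~\ref{lem:zah}, with $\psi(2T)<2\eps$, and set
\[
w(x)=u(x)-C_0\psi(|x|),\qquad W(x)=v(x)+\kappa(\eps)|x| .
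\]
Let $x\in P\cap\R^2_+$ be an interior point of $P$ or a discontinuity point of $u$. Then
\begin{equation}\label{eq:wsub}
H(f(x),p)\le0\quad\text{for all }p\in D^+w(x).
\end{equation}
Indeed, $p+C_0\psi'(|x|)\one\in D^+u(x)$. If $|x|\in K$, use (S2) or (S3), together with \eqref{eq:f} and the monotonicity of $H$. If $|x|\notin K$, then (S1) gives $H(0,p)\le H(M,p+C_0\one)\le0$.

\medskip
3. \emph{Induction over the rectangles.} We show that $w\le W$ on $P$, assuming this on all rectangles that precede $P$ in lexicographic order. Let $E=\partial(a+Q)$, and let $f_\delta(y)$ be the supremum of $f(x)$ over $x\in P$ with $|x-y|<\delta$, or $0$ if there is no such $x$. For $x\geqq a$ set
\[
\Phi_\delta(x)=\sup\Big\{W(\gamma(t_0))+\int_{t_0}^{|x|}g(f_\delta(\gamma),\gamma')\,dt\ :\ \gamma(t_0)\in E,\ \gamma(|x|)=x\Big\}.
\]
Then $\Phi_\delta\ge W$ on $E$. Appending a segment to a curve shows that for $q\in\Delta$ and $r>0$
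\begin{equation}\label{eq:append}
\Phi_\delta(x+rq)-\Phi_\delta(x)\ge\int_0^r g(f_\delta(x+sq),q)\,ds\ge0 .
\end{equation}
Let $\rho$ be a smooth probability density with compact support in $\{y>0:|y|<\delta\}$. For $\eta>0$ put
\[
\Psi(x)=\int\Phi_\delta(x+y)\rho(y)\,dy+\frac{\eta}{b_1-x_1}+\frac{\eta}{b_2-x_2}.
\]
This function is smooth in a neighbourhood of $P$. By \eqref{eq:append}, on $P$ we have
\begin{equation}\label{eq:strict}
\Psi\ge\Phi_\delta\quad\text{and}\quad H(f,D\Psi)>0 .
\end{equation}

Suppose $\sup_P(w-\Psi)>0$. The supremum is attained at some $x\in P$, because $\Psi$ blows up at the upper and right edges. By \eqref{eq:wsub} and \eqref{eq:strict}, $x$ is not interior to $P$. So $x\in E$ and $w(x)>W(x)$. In particular $x\notin\partial Q$. Points near $x$ and outside $P$ belong to earlier rectangles, where $w\le W$. Since $W$ is upper semicontinuous,
\[
\limsup_{y\to x,\ y\notin P}w(y)\le W(x)<w(x).
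\]
Thus $u$ is discontinuous at $x$, and $x$ maximizes $w-\Psi$ over a full neighbourhood. Again \eqref{eq:wsub} contradicts \eqref{eq:strict}.

Hence $w\le\Psi$ on $P$. Sending $\eta\to0$ gives $w(x)\le\Phi_\delta(x+\delta\one)$ for $x\in P$. Choose $\delta$-optimal curves for the right side. Along a sequence $\delta\to0$ they converge uniformly to a curve $\gamma$ in $P$ from a point $\gamma(t_0)\in E$ to $x$. If $h$ is continuous, the functional $\int g(h(\gamma),\gamma')\,dt$ is upper semicontinuous under uniform convergence, by concavity of $g(m,\cdot)$. On compact subsets of $P$, the function $f$ is a decreasing limit of continuous $h$, and $f_\delta\le h+o(1)$ for each of them. Therefore
\[
w(x)\le W(\gamma(t_0))+\int_{t_0}^{|x|}g(f(\gamma),\gamma')\,dt\le W(x),
\]
where the last inequality follows from \eqref{eq:fcurve} and Proposition~\ref{prop:dom}(i). This completes the induction.

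We have shown that $u\le v+2T\kappa(\eps)+2C_0\eps$ on $[0,T)^2$. Send $\eps\to0$ and then $T\to\infty$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

Write $G_N=\E L_N$. The next two lemmas hold in every dimension.

\begin{lemma}\label{lem:conc}
For $T,\eps>0$ there is $\eta>0$ with the following property. For each $N$ let $\mathcal C_N$ be a deterministic family of chains $z^0\leqq\dots\leqq z^n$ in $\N_0^d$ with $|z^n|\le TN$, and suppose $\#\mathcal C_N\le e^{\eta N}$ for large $N$. Then with probability one, for large $N$ and all chains in $\mathcal C_N$,
\[
\Big|\sum_{k=1}^n\big(L_N(z^{k-1},z^k)-G_N(z^{k-1},z^k)\big)\Big|\le\eps N .
\]
\end{lemma}
\begin{proof}
Choose $\ell$ with $T\eps_\ell<\eps/4$. Let $Z=\sum_kL_N(z^{k-1},z^k)$, and let $Z^\ell$ be the same sum for the weights $\min(X_N,\ell)$. Then $Z-Z^\ell$ lies between $0$ and the last passage time from $0$ to $z^n$ for the weights $(F(M,Y(z))-\ell)_+$. By \eqref{eq:martin}, its mean is at most $\eps N/4$. With probability one it is itself at most $\eps N/4$ for large $N$ and all chains.

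Changing all the weights on one level $\{|z|=k\}$ changes $Z^\ell$ by at most $\ell$. The bounded differences inequality gives
\[
\P(|Z^\ell-\E Z^\ell|>\eps N/2)\le2\exp\big(-\eps^2N/(2T\ell^2)\big).
\]
Take $\eta=\eps^2/(4T\ell^2)$ and apply the Borel-Cantelli lemma.
\end{proof}

In particular, with probability one, for every $T$,
\begin{equation}\label{eq:conc}
\max_{z\leqq z',\ |z'|\le TN}|L_N(z,z')-G_N(z,z')|=o(N).
\end{equation}

\begin{lemma}\label{lem:lower}
In the setting of Theorem~\ref{thm:main} or~\ref{thm:high}, every sequence of integers $N\to\infty$ has a subsequence for which there is a supersolution $v$ with the following properties.
\begin{itemize}
\item[(i)] If $z_N/N\to x$, then all limit points of $N^{-1}G_N(0,z_N)$ lie in $[v(x-),v(x)]$ when $x\in\R^d_+$, and in $[\phi(x),v(x)]$ when $x\in\partial Q$.
\item[(ii)] For each $x\in Q$ there are sites $z_N$ with $z_N/N\to x$ and $N^{-1}G_N(0,z_N)\to v(x)$.
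\end{itemize}
\end{lemma}
\begin{proof}
The functions $u_N(x)=N^{-1}G_N(0,\lfloor Nx\rfloor)$ are monotone and at most $C_0|x|$. Pass to a subsequence that converges at all rational points, and let $v(x)$ be the infimum of $\lim u_N(y)$ over rational $y>x$. Then $v$ is monotone and upper semicontinuous. Property (i) follows from monotonicity and the assumption on the boundary means, and it shows that $v\ge\phi$ on $\partial Q$. For (ii), take $z_N=\lfloor Ny_N\rfloor$, where $y_N>x$ is rational and tends to $x$ slowly enough. A monotone function is continuous almost everywhere, so $u_N\to v$ in $L^1_{loc}$.

Fix $k\in\N_0^d$. Let $G^m(k)$ be the expected last passage time from $0$ to $k$ when all means equal $m$. With $z=\lfloor Nx\rfloor$, superadditivity and \eqref{eq:L1} give
\[
N\big(u_N(x+k/N)-u_N(x)\big)\ge G_N(z,z+k)\ge G^{\mu(x)}(k)-\sum_{0\leqq j\leqq k}|m_N(z+j)-\mu(x)| .
\]
The last sum tends to zero in $L^1_{loc}$. For averages this follows from continuity of translation, and for point values from almost everywhere continuity of $\mu$. The left side tends to $k\cdot Dv$ in the sense of distributions. Hence $k\cdot\nabla v\ge G^{\mu}(k)$ almost everywhere. Replace $k$ by $nk$, divide by $n$, and let $n\to\infty$. We get $k\cdot\nabla v\ge g(\mu,k)$ almost everywhere for all $k$, and so $H(\mu,\nabla v)\ge0$ almost everywhere.
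\end{proof}

The matching upper bound comes from the limit of the maximizing paths.

\begin{lemma}\label{lem:upper}
In the setting of Theorem~\ref{thm:main}, the following holds with probability one. If $z_N/N\to x$ along a sequence of integers $N$, then there are a subsequence, a curve $\gamma:[a,b]\to Q$ from $\partial Q$ to $x$, and a rate $\lambda$ for $\gamma$, such that
\[
\lim N^{-1}L_N(0,z_N)\le\phi(\gamma(a))+\int_a^b\lambda\,dt .
\]
\end{lemma}
\begin{proof}
Let $\pi_N$ be a maximizing path from $0$ to $z_N$, and let $\pi_N(t)$ be its site on level $\min(\lceil Nt\rceil,|z_N|)$. Put $A_N(t)=N^{-1}L_N(0,\pi_N(t))$. By \eqref{eq:conc}, uniformly in $t<t'$,
\begin{equation}\label{eq:incr}
A_N(t')-A_N(t)=N^{-1}G_N(\pi_N(t),\pi_N(t'))+o(1)\le C_0(t'-t)+o(1).
\end{equation}
Let $b=|x|$. Along a subsequence, $\pi_N/N$ converges uniformly to a curve $\gamma$ on $[0,b]$, $A_N$ converges uniformly to a Lipschitz function $A$, and the rescaled level of the last site of $\pi_N$ on $\partial Q$ converges to some $a$. Then $N^{-1}L_N(0,z_N)\to A(b)$. By (A2) and \eqref{eq:conc}, $A(a)=\phi(\gamma(a))$. From now on we restrict $\gamma$ to $[a,b]$.

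\medskip
1. Let $t\in(a,b)$ and $m>\mu^*(\gamma(t))$. For small $r$ and large $N$, all means in the rectangle between $\pi_N(t)$ and $\pi_N(t+r)$ are below $m$. By \eqref{eq:incr} and \eqref{eq:martin}, $A(t+r)-A(t)\le g(m,\gamma(t+r)-\gamma(t))$. Hence
\begin{equation}\label{eq:star}
A'\le g(\mu^*(\gamma),\gamma')\quad\text{almost everywhere.}
\end{equation}
Under (A3) the right side equals $\lambda^\gamma$ almost everywhere, and we are done. It remains to treat cell averages.

\medskip
2. For an open rectangle $B$ with rational corners, let $M_B(t)$ be the essential supremum of $\mu$ on $\Sigma_t\cap B$. Call $t$ \emph{regular} if the property in (A1) holds at $t$ and $t$ is a Lebesgue point of every $M_B$. Almost every $t$ is regular, and then
\begin{equation}\label{eq:MB}
\mu^+(y)=\inf_{B\ni y}M_B(t)\quad\text{for }y\in\Sigma_t .
\end{equation}
Let $t\in(a,b)$ be regular, let $B\ni\gamma(t)$, and put $m=M_B(t)+\eps$. For small $r$ and large $N$, the cells of all sites between $\pi_N(t)$ and $\pi_N(t+r)$ lie in $B$. The time of a uniform point in a cell has density at most $N$. So such a site $z$, with $|z|=k$, satisfies
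\[
m_N(z)\le M_B(t)+N\int_{(k-2)/N}^{k/N}|M_B(s)-M_B(t)|\,ds .
\]
The last term exceeds $\eps$ on at most $2\eps^{-1}N\big(\int_t^{t+r}|M_B-M_B(t)|\,ds+o(1)\big)$ of the relevant levels. On those levels we bound the weights by $\ell+(F(M,Y(z))-\ell)_+$, and on the others by $F(m,Y(z))$. By \eqref{eq:incr} and \eqref{eq:martin},
\[
A(t+r)-A(t)\le g(m,\gamma(t+r)-\gamma(t))+\eps_\ell r+\frac{2\ell}{\eps}\int_t^{t+r}|M_B-M_B(t)|\,ds .
\]
Divide by $r$. Send $r\to0$, then $\ell\to\infty$ and $\eps\to0$, and use \eqref{eq:MB}. We obtain
\begin{equation}\label{eq:plus}
A'\le g(\mu^+(\gamma),\gamma')\quad\text{almost everywhere.}
\end{equation}

\medskip
3. Let $[\alpha,\beta]$ be a flat, say with $\gamma_2=c$, and put $\lambda_j(t)=\mu_j(t-c,c)$. We claim that
\begin{equation}\label{eq:flat}
A(\beta)-A(\alpha)\le\max_{\theta\in[\alpha,\beta]}\Big\{\int_\alpha^\theta\lambda_1\,dt+\int_\theta^\beta\lambda_2\,dt\Big\}.
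\end{equation}
During $[\alpha,\beta]$ the path $\pi_N$ makes $o(N)$ vertical steps. Given $T$ and $\eta$, there is $\delta>0$ such that, for large $N$, at most $e^{\eta N}$ paths in $\{|z|\le TN\}$ have fewer than $\delta N$ vertical steps or fewer than $\delta N$ horizontal steps. Apply Lemma~\ref{lem:conc} to these paths, viewed as chains, for countably many $T$ and $\eps$. On an event of probability one, the weight of our portion of $\pi_N$ is therefore the sum of its means plus $o(N)$. That is,
\[
A(\beta)-A(\alpha)=\lim_N\int_{[0,1]^2}\int_\alpha^\beta\mu(y_N(t,\xi))\,dt\,d\xi,\qquad y_N(t,\xi)=\frac{\pi_N(t)-\xi}{N}.
\]
(We ignore the times after $|z_N|/N$, which have measure $o(1)$.)

Let $\tau_N(t,\xi)=t+O(1/N)$ be the sum of the coordinates of $y_N(t,\xi)$. Set $j_N(t,\xi)=1$ if the second coordinate of $y_N(t,\xi)$ is less than $c$, and $j_N(t,\xi)=2$ otherwise. The image of $dt\,d\xi$ under $y_N$ is absolutely continuous, and its image under $\tau_N$ has density at most one. The second coordinate of $y_N$ tends to $c$ uniformly. By (A1), for almost every $s$,
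\[
\operatorname*{ess\,sup}_{0<r<\delta}\big|\mu((s-c,c)+r\nu_j)-\lambda_j(s)\big|\longrightarrow0\quad\text{as }\delta\to0 .
\]
By bounded convergence we may thus replace $\mu(y_N)$ by $\lambda_{j_N}(\tau_N)$. Approximating $\lambda_1$ and $\lambda_2$ in $L^1$ by continuous functions, we may replace this in turn by $\lambda_{j_N}(t)$. For each fixed $\xi$, the index $j_N(t,\xi)$ is non-decreasing in $t$. So the inner integral is now at most the right side of \eqref{eq:flat}, and the claim follows.

Let $\lambda$ be the rate whose switching times attain the maximum in \eqref{eq:flat}. Since $A$ is Lipschitz, \eqref{eq:plus} and \eqref{eq:flat} give $A(b)-A(a)\le\int_a^b\lambda\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. \emph{Convergence.} Work on the event where \eqref{eq:conc} and Lemma~\ref{lem:upper} hold. Let $v$ be any function given by Lemma~\ref{lem:lower}, and let $x\in Q$. Apply Lemma~\ref{lem:upper} to the sites in Lemma~\ref{lem:lower}(ii). Together with Proposition~\ref{prop:dom}, this gives
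\[
v(x)\le\phi(\gamma(a))+\int_a^b\lambda\,dt\le U(x)\le v(x).
\]
So $v=U$. Thus $U$ is a supersolution, and the supremum in \eqref{eq:U} is attained. Since $U$ is monotone, upper semicontinuous and equal to $\phi$ on $\partial Q$, it is continuous at every point of $\partial Q$.

The subsequence was arbitrary. By Lemma~\ref{lem:lower}(i) and \eqref{eq:conc}, $N^{-1}L_N(0,z_N)\to U(x)$ whenever $z_N/N\to x$ and $U$ is continuous at $x$. This implies the asserted uniform convergence.

\medskip
2. \emph{Continuity off the walls.} Let $x\in\R^2_+$, and let $(\gamma,\lambda)$ be optimal in \eqref{eq:U}. If $\gamma$ ends with a flat that is not on a wall, we may move its switching time to $b$ without changing $\int\lambda\,dt$. By Proposition~\ref{prop:dom}(ii) with $v=U$, we get $U(x)=U(x-)$ unless $\gamma$ ends with a flat on a wall and $\theta<b$. In particular $U$ is continuous off the walls.

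\medskip
3. \emph{$U$ is a subsolution.} Keep $x$, $\gamma$ and $\lambda$, and let $p\in D^+U(x)$. The restriction of $\lambda$ to $[a,b-r]$ is a rate for the restricted curve. So $U(x)-U(\gamma(b-r))\le\int_{b-r}^b\lambda\,dt$, and therefore
\begin{equation}\label{eq:dpp}
\int_{b-r}^b(p\cdot\gamma'-\lambda)\,dt\le o(r).
\end{equation}
If $B\ni x$, then $\lambda\le g(M_B(t),\gamma')$ for almost every $t$ near $b$. Hence $\int_{b-r}^bH(M_B(t),p)\,dt\le o(r)$. Since $M_B\le\sup_B\mu$, shrinking $B$ gives (S1). If $b$ is regular we get $H(M_B(b),p)\le0$, and \eqref{eq:MB} gives (S2).

For (S3), fix a line $\{x_i=c\}$. Almost every $x$ on it is a Lebesgue point of $\mu_i$ along the line and lies on no perpendicular wall. Suppose $U$ is discontinuous at such an $x$. By Step 2, $\gamma$ ends with a flat on this line and $\theta<b$. Then \eqref{eq:dpp} gives $p_{3-i}\le\mu_i(x)$, and so $H(\mu_i(x),p)\le p_{3-i}-\mu_i(x)\le0$.

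Thus $U$ is a solution of (P). By Theorem~\ref{thm:comp} it is the only one.
\end{proof}

\section{The regularity threshold}\label{sec:high}

\subsection{Convergence in higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
It suffices to show that with probability one, for every supersolution $v$,
\begin{equation}\label{eq:goal}
\limsup N^{-1}L_N(0,z_N)\le v(x)\quad\text{whenever }z_N/N\to x .
\end{equation}
Indeed, every function given by Lemma~\ref{lem:lower} is then the least supersolution, and convergence follows as before.

\medskip
\emph{Cases (a) and (c).} For real $z\geqq\one$ let $\Omega(z)=N^{-1}(z-\one+[0,R_N]^d)$. Set $v_N(z)=N\avg_{\Omega(z)}v$, where $\avg$ denotes the average. Lemma~\ref{lem:shift}, applied to a segment, gives for $z\leqq z'$
\begin{equation}\label{eq:vN}
v_N(z')-v_N(z)\ge\int_0^1\avg_{\Omega(z+r(z'-z))}g(\mu,z'-z)\,dr .
\end{equation}
Fix $T>|x|$ and $\eps>0$, and take $\eta$ from Lemma~\ref{lem:conc}. Consider the chains in $\{|z|\le TN\}$ that start at $\one$ and have steps of length $R$. There are at most $TN(R+1)^{dTN/R}$ of them. We fix $R$ so large that this is below $e^{\eta N}$ for large $N$.

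Call a site $z\geqq\one$ \emph{good} if, for all $z'\geqq z$ with $|z'-z|=R$, the quantity $G_N(z,z')$ exceeds the right side of \eqref{eq:vN} by at most $\eps R$. Call it \emph{bad} otherwise. We claim that there are $o(N)$ bad sites with $|z|\le TN$.

In case (c), $g(m,q)=mg(1,q)$. The averages of $\mu$ over $\Omega(z)$ and $\Omega(z')$ differ by at most $M|z-z'|/R_N$. By \eqref{eq:martin}, all sites are good for large $N$.

In case (a), let $D_z=N^{-1}(z-\one+[0,R+1]^d)$, $m=\avg_{D_z}\mu$, and $o_z=\avg_{D_z}|\mu-m|$. The average of $|\mu-m|$ over any cube of side $1/N$ in $D_z$ is at most $(R+1)^do_z$. By \eqref{eq:martin} and \eqref{eq:kappa}, there is thus $\delta=\delta(R,\eps)>0$ such that $z$ is good if $o_z\le\delta$. The Poincar\'e inequality gives
\[
o_z^p\le CN^{d-sp}[\mu]_{W^{s,p}(D_z)}^p\le CN[\mu]_{W^{s,p}(D_z)}^p .
\]
So the number of bad sites is at most $CN\sum_{z\text{ bad}}[\mu]^p_{W^{s,p}(D_z)}$. The cubes have bounded overlap, so this number is $O(N)$. The bad cubes therefore have total volume $O(N^{1-d})$. By absolute continuity of the integral that defines the seminorm, the sum over bad sites tends to zero. This proves the claim.

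Increase $z_N$ by a bounded amount, so that $z_N\geqq\one$ and $R$ divides $|z_N-\one|$. The boundary weights vanish, so $L_N(0,z_N)=X_N(\one)+L_N(\one,z_N)$. Cut a maximizing path from $\one$ to $z_N$ into pieces of length $R$, and apply Lemma~\ref{lem:conc}. For pieces that start at a good site use \eqref{eq:vN}, and for the others use $G_N\le C_0R$. Since $v_N$ is monotone and nonnegative,
\[
L_N(0,z_N)\le v_N(z_N)+\eps(1+T)N+o(N).
\]
Now \eqref{eq:goal} follows from upper semicontinuity of $v$ and $R_N=o(N)$.

\medskip
\emph{Case (b).} The argument leading to \eqref{eq:star} works in any dimension. It shows that the left side of \eqref{eq:goal} is at most $\int g(\mu^*(\gamma),\gamma')\,dt$ for some curve $\gamma$ from $0$ to $x$. So it suffices to show that $V=v\circ\gamma$ satisfies $V'\ge g(\mu^*(\gamma),\gamma')$ almost everywhere.

Let $J$ be an open rational interval, and let $I\subsetneq\{1,\dots,d\}$ be a set of indices, possibly empty, with $\gamma_i$ constant on $J$ for $i\in I$. Let $\Lambda\supset\gamma(J)$ be the coordinate plane on which these coordinates are fixed. Let $S$ consist of the $t\in J$ that lie in no nondegenerate closed interval on which some $\gamma_j$, $j\notin I$, is constant. There are countably many such sets $S$, and they cover all but countably many times.

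The coordinates $\gamma_j$, $j\notin I$, are positive and strictly increasing on $S$. As in Proposition~\ref{prop:dom}, it follows that $v|_\Lambda$ is continuous at $\gamma(t)$ for all but countably many $t\in S$. For such $t$, monotonicity and upper semicontinuity give $v(\gamma(t)+y)\to V(t)$ as $y\to0$ with $y_i>0$ for $i\in I$.

Let $B$ be a rational box on which $y_i>0$ for $i\in I$. Average \eqref{eq:shift} over $y\in B/n$ between two such times, apply Fatou's lemma, and differentiate. For almost every $t\in S$ we get
\[
V'(t)\ge\liminf_{n\to\infty}\ \avg_{y\in B/n}\ g(\mu(\gamma(t)+y),\gamma'(t)).
\]
For almost every $t\in S$, the cone given by (b) at $\gamma(t)$ contains one of these countably many boxes. For that box the right side equals $g(\mu^*(\gamma(t)),\gamma'(t))$.
\end{proof}

\subsection{A mean without a continuum limit}

The example uses groups of $n$ mutually incomparable cells. When each cell is a single lattice site, a path collects the largest of $n$ weights. On a much finer lattice, the $n$ cells have nearly equal passage times and this advantage disappears.

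\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\chi$ be smooth with compact support in $(0,1)^d$, with $0\le\chi\le2$ and $\int\chi=1$. Put $\Gamma=g(2,\one)$. Since $F(1,Y)$ is unbounded, we can fix $n$ so that the expected maximum of $n$ independent copies of it exceeds $2\Gamma+2$.

We will choose negative powers of two $h_1>h_2>\cdots$ with $h_k\le2^{-k}/(4d+4)$. Set $N_k=n/h_k$. The $k$th \emph{tube} is the union of the \emph{blocks}
\[
2^{-k}e_1+ih_k\one+[0,h_k]^d,\qquad i=0,\dots,1/h_k-1 .
\]
Each block consists of $n^d$ cells of side $1/N_k$. Mark the $n$ cells whose lower corners, relative to that of the block, are $N_k^{-1}(j,n-1-j,0,\dots,0)$ with $0\le j<n$. Let $\mu^{(k)}$ be a rescaled copy of $\chi$ on each marked cell of the $k$th tube, and zero elsewhere. Put $\mu=\sum_k\mu^{(k)}$. The tubes are disjoint, and accumulate only on the segment from $0$ to $\one$.

\medskip
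1. \emph{Large values.} For $N=N_k$, the marked cells of the $k$th tube correspond to sites of mean one. Any choice of one marked site from each block lies on a directed path. So for $x\geqq2\cdot\one$,
\begin{equation}\label{eq:large}
N_k^{-1}G_{N_k}(0,\lfloor N_kx\rfloor)\ge(2\Gamma+2)/n .
\end{equation}

\medskip
2. \emph{Small values.} A block of the $k$th tube occupies a time interval of length $dh_k$ in $[0,2d]$. Within one tube these intervals have disjoint interiors. Suppose a curve meets a block of tube $k$ and a block of tube $k'>k$. Between the two visits, $x_1-x_2$ changes by at least $2^{-k-1}-2h_k\ge2dh_k$, and so does the time. Hence these two intervals are disjoint as well. It follows that the side lengths of all the blocks met by a curve add up to at most $2$.

Consider first the mean $\mu^{(1)}+\dots+\mu^{(k)}$, and let $N\to\infty$ through multiples of $N_k$. A directed path visits sites of at most one marked cell in each block. Consider a marked cell in a block of side $h$. The weight collected there is at most the last passage time across the cell with all means raised to $2$. Divided by $N$, this tends to $\Gamma h/n$ in $L^1$. There are finitely many marked cells, and the cell centres of the interior sites of a path lie on a curve. So we can choose a multiple $N_k'$ of $N_k$ at which the expected last passage time is at most $N_k'(2\Gamma+\frac12)/n$.

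By \eqref{eq:L1}, adding the later tubes raises this expectation by at most
\[
(N_k')^d\sum_{j>k}\int\mu^{(j)}\le(N_k')^d\sum_{j>k}h_j^{d-1}\le2(N_k')^dh_{k+1}.
\]
Choose $h_{k+1}$ after $N_k'$, so small that this is at most $N_k'/(2n)$. Then
\begin{equation}\label{eq:small}
(N_k')^{-1}G_{N_k'}(0,\lfloor N_k'x\rfloor)\le(2\Gamma+1)/n .
\end{equation}
Now \eqref{eq:large}, \eqref{eq:small} and \eqref{eq:conc} give (iii).

\medskip
3. \emph{Regularity.} The function $\mu^{(k)}$ is at most $2$, its gradient is at most $C/h_k$, and its support has volume at most $h_k^{d-1}$. By interpolation, $\|\mu^{(k)}\|_{W^{s,p}}\le Ch_k^{(d-1)/p-s}$. This is summable if $sp<d-1$, which gives (i). Also
\[
\|\mu^{(k)}(\cdot+y)-\mu^{(k)}\|_{L^{d-1}}\le C\min(|y|,h_k).
\]
By the assumptions on $\omega$, the right side is at most $2^{-k}\omega(|y|)$ for all $y\ne0$ once $h_k$ is small enough. Adding this requirement to the choice of $h_k$ gives (ii).
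\end{proof}

\section{Discussion and future work}

We have identified the planar continuum limit under a condition on individual antidiagonals, and have found the threshold for convergence on the Sobolev scale in every dimension. Three questions are not settled here.
\begin{itemize}
\item \textbf{Individual means.} Theorem~\ref{thm:counter} shows that our function classes are optimal in the senses stated. We do not claim that (A1) is necessary for a given $\mu$.
\item \textbf{Walls in higher dimensions.} The proof of \eqref{eq:flat} uses that $g(m,e_i)$ is linear in $m$. For $d\ge3$ a path can fluctuate inside a coordinate hyperplane, where this linearity is generally lost. Theorem~\ref{thm:high}(b) excludes most jumps across such hyperplanes.
\item \textbf{Defects.} For point values, (A3) excludes curves on which $\mu$ exceeds both one-sided limits for a positive measure of times. The slow bond problem~\cite{bss} shows that such defects can change the limit, so a theory that includes them needs an additional condition on the curve.
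\end{itemize}

\end{document}
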